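\documentclass[reqno]{amsart}
\usepackage[scale=0.75, centering]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[citecolor=blue,colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\DeclareMathOperator{\id}{id}
\newcommand{\step}[1]{\par\medskip\noindent\fbox{#1}\ }

\title[An explicit singular solution to the Monge-Amp\`ere equation]{An explicit strictly convex solution to the Monge-Amp\`ere equation with singular Hessian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J96, 35J70, 35D30}
\keywords{Degenerate Monge-Amp\`ere equation, singular solutions, Cantor function}

\begin{document}

\begin{abstract}
We write down a strictly convex $C^1$ function on the unit ball which vanishes on the boundary, has Monge-Amp\`ere measure $f\,dz$ with $0<f\le 1$ a.e., and does not belong to $W^{2,1}$. This gives a short proof of a theorem of De Philippis and Tione, in every dimension $n\ge2$ and without convex integration.
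\end{abstract}

\maketitle

\section{Introduction}

Let $B_1$ be the unit ball of $\R^n$, $n\ge 2$. We consider convex Alexandrov solutions of
\begin{equation}\label{MA}
\begin{cases}
\det D^2u=f &\text{in } B_1,\\
u=0 &\text{on } \partial B_1,
\end{cases}
\end{equation}
that is, convex functions with zero boundary values whose Monge-Amp\`ere measure $\mu_u$ equals $f\,dz$. If $f$ lies between two positive constants, the second derivatives of $u$ are locally integrable \cite{DF}, even to a power larger than one \cite{DFS,Sch}.

An upper bound on $f$ is not enough. Mooney \cite{Mon} found a planar solution with $0\le f\le1$ whose Hessian has a Cantor part. His solution is affine along segments, and he asked in \cite[Sec.~6.2(1)]{MonSur} whether strict convexity restores $W^{2,1}$ regularity. De Philippis and Tione \cite{DT} showed that it does not, by proving the following theorem for $n=2$.

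\begin{theorem}\label{main}
For every $n\ge2$ there is a strictly convex function $u\in C^1(\overline{B_1})$ such that $Du\in BV(B_1)$, $u=0$ on $\partial B_1$,
\[
\mu_u=f\,dz \quad\text{with}\quad 0<f\le 1 \text{ a.e.},
\]
and $u\notin W^{2,1}(B_1)$. In particular, the measure $D^2u$ has a nonzero singular part.
\end{theorem}

As noted in \cite{DT}, one can also require $u\in C^{1,\alpha}$ for a given $\alpha<1$. Remark \ref{rem} gives a single $u$ that works for all $\alpha<1$, with $f$ continuous.

The proof in \cite{DT} is an infinite convex integration scheme built on staircase laminates \cite{Far,AFS}. We replace it by one formula. In the plane, before a cutoff that fixes the boundary values, the example is
\begin{equation}\label{formula}
v(x,y)=\int_0^1\phi\big(x+s\,\tau(y)^4\big)\,ds+2\theta(y)+x^2+\sigma(x)^2y^2,\qquad \theta''=\tau^2.
\end{equation}
Here $\phi'$ is the Cantor function, and $\sigma,\tau$ are small smooth functions: $\sigma$ vanishes exactly on the Cantor set, and $\tau$ exactly on a nowhere dense compact set $K$ of positive measure. Thus $\phi$ is averaged at the scale $t=\tau(y)^4$. For $y\in K$ no averaging takes place, so the Cantor part survives on a set of lines of positive measure. On the other lines $v_{xx}\lesssim t^{-1/2}$, and $v_{yy}\lesssim t^{1/2}$ wherever $v_{xx}$ is large, so the determinant stays bounded. Since $K$ contains no interval, $\theta$ is strictly convex. The last term of \eqref{formula} makes the determinant positive almost everywhere.

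The closest earlier construction is Mooney's \cite{Mon}. The idea of starting from a primitive of the Cantor function and regularizing it inside cusps, at a rate that keeps the determinant bounded, is his. He carries it out by a self-similar superposition of building blocks, and his solution is a function of one variable on a whole strip. Here the regularization is a single average, and the strip is replaced by $\R\times K$. Averages of this form are familiar from the Beurling--Ahlfors extension \cite{BA}, and the final cutoff is a standard way of extending convex functions. A Cantor measure also produces the singular part in a recent example for the complex equation \cite{WW}.

\subsection{Notation}

Points of $\R^n$ are written $z=(x,y)\in\R\times\R^{n-1}$, and $B_r$ is the open ball of radius $r$ centered at the origin. The subscripts $x$ and $r$ on a function denote partial derivatives, and the subscript $i$ denotes $\partial/\partial y_i$. We write $|E|$ for the Lebesgue measure of $E$, so that $\mu_u(E)=|Du(E)|$ when $u$ is convex and $C^1$. The letter $C$ stands for constants that do not depend on the point under consideration. We fix the interval $I=[0,\frac1{2n}]$, for which $I^n\subset B_{1/2}$.

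\section{Averages of the Cantor function}

Let $N$ be the middle-thirds Cantor set of $I$, and let $c:\R\to[0,1]$ be its Cantor function, extended by $0$ to the left of $I$ and by $1$ to the right. We only use that $N\subset I$ is a compact null set, that $c$ is nondecreasing, nonconstant and locally constant outside $N$, and that
\begin{equation}\label{holder}
|c(a)-c(b)|\le C|a-b|^{1/2}\quad\text{for all }a,b\in\R.
\end{equation}
The last property holds because $c$ is bounded and H\"older continuous with exponent $\log2/\log3>1/2$. Note that $c$ is not absolutely continuous on $I$. Set
\[
\phi(x)=\int_0^xc(a)\,da,\qquad U(x,r)=\int_0^1\phi(x+sr)\,ds .
\]
Then $\phi$ is convex, $U\in C^1(\R^2)$, and
\begin{equation}\label{DU}
U_x=\int_0^1c(x+sr)\,ds,\qquad U_r=\int_0^1s\,c(x+sr)\,ds\in[0,1].
\end{equation}

\begin{lemma}\label{avg}
The function $U$ has the following properties.
\begin{enumerate}[\upshape(a)]
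\item If $r\ge0$ and $[x,x+r]\cap N=\emptyset$, then $U$ is affine near $(x,r)$.
\item In $\{r>0\}$, $U$ is of class $C^2$ and $|U_{xx}|+|U_{rr}|\le Cr^{-1/2}$.
\item If $T$ and $T+t$ are convex functions on a convex set $Q\subset\R^{n-1}$, then $U(x,t(y))+T(y)$ is convex on $\R\times Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), $\phi$ is affine on a neighborhood of $[x,x+r]$, and the claim follows.

For $r>0$ we have $U=r^{-1}\int_x^{x+r}\phi$, which is $C^2$ because $\phi$ is $C^1$. Differentiating $U_x=r^{-1}\int_x^{x+r}c$ and $U_r=r^{-2}\int_0^ra\,c(x+a)\,da$ gives
\[
U_{xx}=\frac{c(x+r)-c(x)}{r},\qquad U_{rr}=\frac2r\int_0^1s\,\big[c(x+r)-c(x+sr)\big]\,ds,
\]
so (b) follows from \eqref{holder}.

For (c), note that $T+pt=(1-p)T+p(T+t)$ is convex for every $p\in[0,1]$. Since $\phi$ is the supremum of its tangent lines, for each $s\in[0,1]$ the function
\[
\phi\big(x+s\,t(y)\big)+T(y)=\sup_{b\in\R}\Big\{\phi(b)+c(b)(x-b)+T(y)+s\,c(b)\,t(y)\Big\}
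\]
is a supremum of convex functions. Now integrate in $s$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We first study the $n$-dimensional version of \eqref{formula} on $\overline{B_1}$, and then adjust its boundary values.

\step{Definition of $v$.}
Fix a compact set $K\subset I$ with empty interior and $|K|>0$. Choose $\sigma,\tau\in C^\infty(\R)$ with
\[
\{\sigma=0\}=N,\qquad \{\tau=0\}=K.
\]
(For each complementary interval take a smooth function that is positive on it and zero elsewhere, and add these up with rapidly decreasing positive coefficients.) After multiplication by a small constant, $\sigma$, $\tau$ and their first two derivatives are bounded in absolute value by $1/4$ on $[-1,1]$. Let $\theta$ solve $\theta''=\tau^2$, put
\[
t(y)=\sum_{i=1}^{n-1}\tau(y_i)^4,\qquad T(y)=\sum_{i=1}^{n-1}\theta(y_i),\qquad g(x,y)=x^2+\sigma(x)^2|y|^2,
\]
and define
\[
v(x,y)=U\big(x,t(y)\big)+2T(y)+g(x,y).
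\]
The set $\Sigma=N\times K^{n-1}$ is a compact null subset of $B_{1/2}$. At a point outside $\Sigma$, either $t>0$, or $t=0$ and $x\notin N$. So Lemma \ref{avg}(a),(b) gives
\[
v\in C^1(\R^n)\cap C^2(\R^n\setminus\Sigma).
\]
Since $(\tau^4)'=4\tau^3\tau'$ and $(\tau^4)''=\tau^2\big(12(\tau')^2+4\tau\tau''\big)$, on $Q=[-1,1]^{n-1}$ we have
\begin{equation}\label{t}
|t_i|\le t^{3/4},\qquad |t_{ii}|\le T_{ii}\le t^{1/2}\le C.
\end{equation}

\step{$v$ is strictly convex.}
The Hessians of $t$ and $T$ are diagonal, so $T$ and $T+t$ are convex on $Q$ by \eqref{t}. By Lemma \ref{avg}(c), $v-T-g$ is convex on $\overline{B_1}$. Moreover, on $\overline{B_1}$ the second derivative of $g$ in the direction $(\xi,\eta)\in\R\times\R^{n-1}$ is
\[
\Big(2+2\big((\sigma')^2+\sigma\sigma''\big)|y|^2\Big)\xi^2+8\sigma\sigma'\,\xi\,(y\cdot\eta)+2\sigma^2|\eta|^2\ \ge\ \tfrac78\,\xi^2+\sigma^2|\eta|^2,
\]
because the middle term is at most $2|\xi||\sigma||\eta|\le\xi^2+\sigma^2|\eta|^2$ in absolute value. Hence $g$ is convex, and strictly convex along every segment on which $x$ is not constant. Along any other segment $T$ is strictly convex, since $\theta''>0$ on the dense set $\R\setminus K$. Therefore $v$ is strictly convex on $\overline{B_1}$. We have also shown that
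\begin{equation}\label{pos}
D^2v\ge D^2g>0\quad\text{at all points of $B_1$ with } x\notin N.
\end{equation}

\step{$\det D^2v$ is bounded in $B_1\setminus\Sigma$.}
Fix $(x,y)\in B_1\setminus\Sigma$ and write $t=t(y)$. If $[x,x+t]\cap N=\emptyset$, then by Lemma \ref{avg}(a) the Hessian of $v$ at this point is $U_rD^2t+2D^2T+D^2g$, whose entries are bounded by a constant.

Otherwise $t>0$, because $(x,y)\notin\Sigma$, and $|\sigma(x)|\le t$, because $\sigma$ has a zero in $[x,x+t]\cap I$. By \eqref{DU}, Lemma \ref{avg}(b) and \eqref{t},
\begin{align*}
v_{xx}&=U_{xx}+g_{xx}\le Ct^{-1/2},\\
v_{ii}&=U_{rr}\,t_i^2+U_r\,t_{ii}+2T_{ii}+2\sigma^2\le Ct+3t^{1/2}+2t^2\le Ct^{1/2}.
\end{align*}
The determinant of a positive semidefinite matrix is at most the product of its diagonal entries. Hence $\det D^2v\le Ct^{(n-2)/2}\le C$.

\step{$|Dv(\Sigma)|=0$.}
On $\Sigma$ both $Dt$ and $\sigma$ vanish, so $\partial_{y_1}v=2\theta'(y_1)$ with $y_1\in K$. Thus $Dv(\Sigma)\subset\R\times2\theta'(K)\times\R^{n-2}$. This is a null set, since $|\theta'(K)|\le\int_K\theta''=0$.

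\step{$v\notin W^{2,1}(B_{1/2})$.}
A continuous $W^{1,1}$ function is locally absolutely continuous along almost every line parallel to a coordinate axis \cite[Sec.~4.9]{EG}. But for every $y$ in $K^{n-1}$, a set of positive measure, we have $t(y)=0$ and hence
\[
v_x(x,y)=c(x)+g_x(x,y).
\]
As $g$ is smooth, $v_x$ is not absolutely continuous on the segment $I\times\{y\}\subset B_{1/2}$.

\step{The boundary condition.}
Take $\chi\in C_c^\infty(B_1)$ with $\chi=1$ on $B_{3/4}$. The function $\psi(z)=(|z|^2-\frac14)_+^3$ is convex and $C^2$, vanishes on $B_{1/2}$, and has positive definite Hessian on the compact annulus $A=\{\frac23\le|z|\le1\}$. Since $\chi v$ is $C^2$ near $A$, we can fix $L>0$ so large that
\[
w=\chi v+L\psi
\]
satisfies $D^2w\ge\id$ on $A$. On $B_{3/4}$ the function $w=v+L\psi$ is strictly convex. So $w$ is locally strictly convex, hence strictly convex, on $\overline{B_1}$. Furthermore $w\in C^1(\R^n)\cap C^2(\R^n\setminus\Sigma)$, $w=v$ on $B_{1/2}$, and $w=L(3/4)^3$ on $\partial B_1$.

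\step{Conclusion.}
The map $Dw$ is injective on $B_1$, is $C^1$ outside $\Sigma$, and sends $\Sigma$ to a null set. The area formula therefore gives
\[
\mu_w(E)=|Dw(E\setminus\Sigma)|=\int_{E\setminus\Sigma}\det D^2w\,dz\qquad\text{for every Borel set }E\subset B_1.
\]
The density is bounded: in $B_{1/2}$ because $w=v$ there, and in $\overline{B_1}\setminus B_{1/2}$ by continuity. It is positive on $A$, and a.e.\ in $B_{3/4}$ by \eqref{pos} and the convexity of $\psi$. The distributional Hessian of a convex function is a locally finite measure \cite[Sec.~6.3]{EG}, and $D^2w$ is bounded near $\partial B_1$, so $Dw\in BV(B_1)$. Finally, $w\notin W^{2,1}(B_1)$, because $w=v$ on $B_{1/2}$. Thus, for $\lambda>0$ small enough,
\[
u=\lambda\big(w-L(3/4)^3\big),\qquad f=\lambda^n\det D^2w
\]
have all the properties stated in Theorem \ref{main}. \qed

\begin{remark}\label{rem}
The following two refinements are not needed for Theorem \ref{main}.

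First, we can have $u\in C^{1,\alpha}(\overline{B_1})$ for all $\alpha<1$. Replace $N$ by the symmetric Cantor set whose $k$-th generation consists of $2^k$ intervals of length $\ell_k=2^{-k}|I|/(k+1)$. This is a null set, and its Cantor function $c$ grows by $2^{-k}$ on each of these intervals. An interval of length $h\in(\ell_{k+1},\ell_k]$ meets at most two of them, so $c$ grows on it by at most $2^{1-k}\le C_\alpha h^\alpha$, for every $\alpha<1$. The proof applies unchanged, and by \eqref{DU} the gradient $Du$ is $\alpha$-H\"older continuous as well.

Second, for either choice of $N$, the density $f$ extended by zero on $\Sigma$ is continuous. Indeed, $c$ is H\"older continuous with some exponent $\alpha\in(\frac12,1)$, so $U_{xx}\le Cr^{\alpha-1}$. The two cases in the estimate of the determinant then give $\det D^2v\le C(t^{1/2}+\sigma^2)$ and $\det D^2v\le Ct^{\alpha-1/2}$, respectively. Both bounds tend to zero as the point approaches $\Sigma$.
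\end{remark}

\begin{thebibliography}{99}

\bibitem{AFS} K.~Astala, D.~Faraco and L.~Sz\'ekelyhidi, Jr., \emph{Convex integration and the $L^p$ theory of elliptic equations}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{7} (2008), 1--50.

\bibitem{BA} A.~Beurling and L.~Ahlfors, \emph{The boundary correspondence under quasiconformal mappings}, Acta Math. \textbf{96} (1956), 125--142.

\bibitem{DF} G.~De Philippis and A.~Figalli, \emph{$W^{2,1}$ regularity for solutions of the Monge-Amp\`ere equation}, Invent. Math. \textbf{192} (2013), 55--69.

\bibitem{DFS} G.~De Philippis, A.~Figalli and O.~Savin, \emph{A note on interior $W^{2,1+\varepsilon}$ estimates for the Monge-Amp\`ere equation}, Math. Ann. \textbf{357} (2013), 11--22.

\bibitem{DT} G.~De Philippis and R.~Tione, \emph{On singular strictly convex solutions to the Monge-Amp\`ere equation}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{27} (2026), 109--122; arXiv:2311.08848.

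\bibitem{EG} L.~C. Evans and R.~F. Gariepy, \emph{Measure theory and fine properties of functions}, revised edition, CRC Press, 2015.

\bibitem{Far} D.~Faraco, \emph{Milton's conjecture on the regularity of solutions to isotropic equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{20} (2003), 889--909.

\bibitem{Mon} C.~Mooney, \emph{Some counterexamples to Sobolev regularity for degenerate Monge-Amp\`ere equations}, Anal. PDE \textbf{9} (2016), 881--891.

\bibitem{MonSur} C.~Mooney, \emph{The Monge-Amp\`ere equation}, Rend. Semin. Mat. Univ. Politec. Torino \textbf{76} (2018), 93--113.

\bibitem{Sch} T.~Schmidt, \emph{$W^{2,1+\varepsilon}$ estimates for the Monge-Amp\`ere equation}, Adv. Math. \textbf{240} (2013), 672--689.

\bibitem{WW} J.~Wang and W.~Wang, \emph{Singular solutions to the complex Monge-Amp\`ere equation II}, preprint (2026), arXiv:2610.28606.

\end{thebibliography}

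\end{document}
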